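\documentclass{amsart}
\usepackage{amssymb}
\usepackage[colorlinks,allcolors=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem*{theoremA}{Theorem A}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{example}[equation]{Example}
\newcommand{\N}{\mathfrak{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\RP}{\R P}

\begin{document}

\title[Fixed sets of constant codimension]{The cobordism classes that admit an involution with fixed set of constant codimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine, for every $r$, the unoriented cobordism classes that contain a manifold with a smooth involution whose fixed set has constant codimension $r$. We give the answer both as a list of Stiefel--Whitney numbers that must vanish and as a basis of monomials in generators of the cobordism ring that do not depend on $r$.
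\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper is about the restrictions that the fixed set of an involution places on the cobordism class of the ambient manifold. Boardman's five halves theorem \cite{Boardman} is the best known result of this kind. The restrictions are stronger when all components of the fixed set have the same dimension, and the problem of finding all of them goes back to Conner and Floyd \cite{CF} and Stong \cite{Stong}. We solve that problem here.

Throughout, manifolds are smooth and closed but need not be connected, and cohomology has coefficients in $\Z/2$. Let $\N_*$ be the unoriented cobordism ring. Write $J^r_m\subset \N_m$ for the group of classes containing a manifold with a smooth involution, every component of whose fixed set has codimension $r$, and let $J^r = \bigoplus_m J^r_m$. Trivial involutions, products, and the swap map on $M\times M$ show that
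\begin{equation}\label{eqn:formal}
 J^0 = \N_*, \qquad J^rJ^{r'}\subset J^{r+r'}, \qquad\text{and}\qquad
 \alpha^2\in J^m \text{ for } \alpha\in\N_m.
\end{equation}
In particular, each $J^r$ is an ideal.

These ideals have been calculated a few at a time. The work of Conner and Floyd gives $J^1 = 0$, and Stong \cite{Stong} showed that
\begin{equation}\label{eqn:J2}
 J^2_m = \{\alpha\in\N_m \mid w_1^m[\alpha] = 0\}.
\end{equation}
Capobianco \cite{Cap4,Cap3} determined $J^3$ and $J^4$, Iwata \cite{Iwata} determined $J^5$, and Wada \cite{Wada} determined $J^6$. We understand that Wu Zhende treated further even codimensions, up to $40$, though we have not seen that work. At the other end of the range, Kosniowski and Stong \cite{KS} showed that $J^r_m = 0$ for $m<2r$ and that $J^r_{2r}$ consists of the squares. There are also calculations in particular codimensions for actions of $(\Z/2)^k$, for example by Pergher \cite{Pergher}, Shaker \cite{Shaker}, and Wang, Wu, and Ma \cite{WWM}; we consider only $k=1$. To our knowledge, the ideal $J^r$ was known for only finitely many $r$.

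We write $s_m$ for the $m$th power sum of the Stiefel--Whitney roots. Our main result, proved in \S\S\ref{sec:fixed}--\ref{sec:main}, is the following.

\begin{theoremA}
Let $r\geq 2$. An $m$-manifold $M$ is cobordant to a manifold with an involution whose fixed set has constant codimension $r$ if and only if
\begin{enumerate}
\item[(i)] $w_{i_1}\cdots w_{i_\ell}[M] = 0$ whenever
$\lfloor i_1/2\rfloor + \dots + \lfloor i_\ell/2\rfloor < r$, and
\item[(ii)] if $r$ is odd, $w_1^jw_i[M] = 0$ and $w_1^jw_is_5[M] = 0$ for all $i,j\geq 0$.
\end{enumerate}
\end{theoremA}

Here, a class whose degree is not $m$ is understood to evaluate to $0$. Condition~(i) says that a nonzero number of $M$ can have at most $m-2r$ factors of odd degree. For $m<2r$ it forces $M$ to bound, and for $m=2r$ it forces $[M]$ to be a square, so it reduces to the result of Kosniowski and Stong in those cases. The numbers in (ii) go back to Capobianco's answer for $r=3$. The point is that they vanish in every odd codimension and that no further conditions of this type ever appear.

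In \S\ref{sec:fixed}, we show that the conditions are necessary by restricting equivariant characteristic classes to the fixed set. We use the localization formula of \cite{KS} and a version of the classes $W[r]$ of Pergher and Stong \cite{PS}.

The larger task is to show that they are sufficient. In \S\ref{sec:structure}, we show that, in terms of suitable polynomial generators $x_m$ of $\N_*$, the conditions define monomial ideals. This reduces the problem to realizing $x_m$, $x_m^2$, and the single product $x_5x_6$. We construct the manifolds needed in \S\ref{sec:manifolds}. Stong's projective bundles account for many of the $x_m$. For the others we use a two-stage tower, and for the squares we use fiber products. We put the pieces together in \S\ref{sec:main}. None of the earlier calculations of $J^r$ for $r\geq2$ is used in the proof.

In \S\ref{sec:examples}, we give the dimensions of the groups $J^r_m$ and work out an example. In \S\ref{sec:complex}, we note that the same argument characterizes the mod~2 Chern numbers of complex projective varieties with an involution whose fixed locus has pure codimension.

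\section{Restriction to the fixed set}\label{sec:fixed}

We first give names to the conditions in Theorem~A.

\begin{definition}
The \emph{weight} of $w_{i_1}\cdots w_{i_\ell}$ is $\sum_k\lfloor i_k/2\rfloor$. A characteristic class has weight at most $c$ if it is a sum of monomials of weight at most $c$. Let $I^r\subset\N_*$ be the graded subgroup on which all numbers of weight less than $r$ vanish, and let $K\subset \N_*$ be the graded subgroup on which all the numbers $w_1^jw_i$ and $w_1^jw_is_5$ vanish. For $r\neq1$, let
\[
 P^r = \begin{cases} I^r & \text{if $r$ is even} \\ I^r\cap K & \text{if $r$ is odd.}\end{cases}
\]
\end{definition}

For the rest of this section, $M$ is an $m$-manifold with an involution whose fixed set $F$ has constant codimension $r$. Let $\tau$ and $\nu$ be the tangent and normal bundles of $F$, let $y_1,\dots,y_r$ be the Stiefel--Whitney roots of $\nu$, and write $H^*(B\Z/2) = \Z/2[t]$. An element $\varphi\in\Z/2[t,w_1,w_2,\dots]$ gives an equivariant characteristic class of $M$. Its restriction $\varphi|_F\in H^*(F)[t]$ is determined by the restriction of the total class $w = 1+w_1+\dots+w_m$, which is
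\begin{equation}\label{eqn:restriction}
 w|_F = w(\tau)\prod_{i=1}^r(1+t+y_i) = w(\tau)\sum_{i=0}^r w_i(\nu)(1+t)^{r-i}.
\end{equation}
We use the localization formula in the following form.

\begin{theorem}[Kosniowski--Stong \cite{KS}]\label{thm:localization}
For any $\varphi\in\Z/2[t,w_1,w_2,\dots]$, the Laurent polynomial
\[
 \frac{\varphi|_F}{\prod_{i=1}^r(t+y_i)}\,[F] \in \Z/2[t,t^{-1}]
\]
involves no negative powers of $t$, and its constant term is $(\varphi|_{t=0})[M]$.
\qed
\end{theorem}

The formula is usually stated with $t=1$, for polynomials in the $w_i$ of degree at most $m$. The version above follows because a homogeneous $\varphi$ of degree $k$ contributes a multiple of $t^{k-m}$.

\begin{proposition}\label{prop:weight}
$J^r\subset I^r$.
\end{proposition}

\begin{proof}
We normalize the total class as in \cite{PS}. For $k\geq1$, let $h = \lfloor k/2\rfloor$ and let $\omega_k$ be the component of degree $k$ of the power series $(1+t)^{h-r}w$. Then $\omega_k|_{t=0} = w_k$ and, by (\ref{eqn:restriction}), $\omega_k|_F$ is the component of degree $k$ of
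\[
 w(\tau)\sum_i w_i(\nu)(1+t)^{h-i}.
\]
If $i\leq h$, the $i$th summand has degree at most $h$ in $t$. If $i>h$, its component of degree $k$ has degree at most $k-h-1\leq h$ in $t$. Thus $\omega_k|_F$ has degree at most $\lfloor k/2\rfloor$ in $t$.

If $w_{i_1}\cdots w_{i_\ell}$ has weight less than $r$, then $\varphi = \omega_{i_1}\cdots\omega_{i_\ell}$ restricts to a polynomial of degree less than $r$ in $t$. Dividing by $\prod(t+y_i)$ leaves only negative powers of $t$, so the constant term in Theorem~\ref{thm:localization} is $0$.
\end{proof}

\begin{proposition}\label{prop:odd}
If $r$ is odd, then $J^r\subset K$.
\end{proposition}

\begin{proof}
Fix $j$, write $p = w_1(\nu)$, and let $A = w(\tau)(w_1(\tau)+p)^j\in H^*(F)$. Expand
\[
 E = \prod_{i=1}^r\Bigl(1+\frac{1}{t+y_i}\Bigr) = \sum_{k\geq0}E_kt^{-k}.
\]
Because $r$ is odd, $E_0 = E_1 = 1$ and $(w_1+t)|_F = w_1(\tau)+p$. Applied to $\varphi = (w_1+t)^jw$, Theorem~\ref{thm:localization} says that $AE[F]$ is a polynomial in $t$ with constant term $w_1^jw[M]$. Hence
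\begin{equation}\label{eqn:AE}
 AE_k[F] = 0 \quad\text{for } k\geq1,
\end{equation}
and $w_1^jw_{m-j}[M] = AE_0[F] = AE_1[F] = 0$.

Now take $\varphi = (w_1+t)^jws_5$. We have
\[
 s_5|_F = \sigma + p^4t + pt^4 + t^5, \qquad\text{where } \sigma = s_5(\tau)+s_5(\nu).
\]
The coefficients of $t^0$ and $t^{-1}$ in Theorem~\ref{thm:localization} give
\begin{align*}
 w_1^jws_5[M] &= A(\sigma + p^4E_1 + pE_4 + E_5)[F] \\
 0 &= A(\sigma + p^4E_2 + pE_5 + E_6)[F].
\end{align*}
Write $\rho_b = E_b+E_{b+1}$. Adding these equations and using (\ref{eqn:AE}), we get
\begin{equation}\label{eqn:s5}
 w_1^jws_5[M] = A(p^4\rho_1 + p\rho_4)[F].
\end{equation}
The class $\rho_b$ is the coefficient of $t^{-b-1}$ in $(1+t^{-1})E$. So, if we set $y_0=0$, then
\[
 \rho_b = \sum_{\emptyset\neq S\subset\{0,\dots,r\}} h_{b+1-|S|}(y_i \mid i\in S),
\]
where $h_a$ is the complete symmetric function of degree $a$. Let $\eta = \binom r2$ modulo $2$. Since $r$ is odd, we have $\binom r3 \equiv \eta$, $\binom{r+1}2\equiv\eta+1$, and $\binom{r+1}5\equiv0$. Collecting terms according to the size of $S$ gives
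\begin{align*}
 \rho_1 &= p + \eta + 1 \\
 \rho_4 &= \sum_i y_i^4 + \Bigl(r\sum_i y_i^3 + \sum_{i\neq k}y_i^2y_k\Bigr)
   + \Bigl(\eta\sum_i y_i^2 + (r-1)\sum_{i<k}y_iy_k\Bigr) + \eta p \\
  &= p^4+p^3+\eta p^2+\eta p.
\end{align*}
Therefore
\[
 p^4\rho_1+p\rho_4 = \eta(p^4+p^3+p^2) = \eta(\rho_1+\rho_4),
\]
and (\ref{eqn:s5}) vanishes by (\ref{eqn:AE}).
\end{proof}

\begin{corollary}\label{cor:necessary}
$J^r\subset P^r$ for all $r\geq2$.
\qed
\end{corollary}

\section{The structure of the proposed ideals}\label{sec:structure}

We recall some facts from \cite{Thom} and \cite{MS}. The ring $\N_*$ is a polynomial algebra over $\Z/2$ with one generator $x_m$ for each $m$ not of the form $2^k-1$. We call such $m$ \emph{nondyadic}. A class of nondyadic dimension $m$ is indecomposable, and so can serve as $x_m$, exactly when its number $s_m$ is nonzero. For a partition $\lambda$ with $\ell(\lambda)$ parts, let $s_\lambda$ be the monomial symmetric function of the roots. If $\mu$ has nondyadic parts, let $x_\mu = \prod_i x_{\mu_i}$. The product formula for the $s_\lambda$ gives
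\begin{equation}\label{eqn:triangular}
 s_\lambda[x_\mu] = \delta_{\lambda\mu} \qquad\text{if } \ell(\lambda)\leq\ell(\mu).
\end{equation}

\begin{definition}
For $m = 2^i(2k+1)$, let
\[
 \kappa(m) = 2^ik = (m-2^i)/2.
\]
Every monomial can be written uniquely as $x = x_\mu^2x_\pi$ where $\pi$ has distinct parts, and we set
\[
 \kappa(x) = |\mu| + \sum_{m\in\pi}\kappa(m).
\]
We say that $x$ is \emph{exceptional} if it is $f$, $fx_5$, or $fx_6$, where
\begin{equation}\label{eqn:f}
 f = x_2^{2a}\prod_{i\in S}x_{2^i}
\end{equation}
for some $a\geq0$ and some finite set $S$ of positive integers.
\end{definition}

For nondyadic $m$, we have $\kappa(m) = 0$ if $m$ is a power of $2$, $\kappa(5)=\kappa(6)=2$, and $\kappa(m)\geq3$ otherwise. In particular, $\kappa(x)$ is even if $x$ is exceptional. The monomials that are not exceptional are those divisible by one of
\begin{equation}\label{eqn:nonexceptional}
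 x_m \text{ with } \kappa(m)\geq3, \qquad x_m^2 \text{ with } m>2, \qquad\text{or}\qquad x_5x_6.
\end{equation}

\begin{definition}
An indecomposable class $x_m\in\N_m$ is a \emph{good generator} if
\begin{itemize}
\item $x_m\in I^{\kappa(m)}$,
\item $x_m\in K$ if $\kappa(m)\geq3$, and
\item $w_m[x_m] = 0$ if $m>2$.
\end{itemize}
\end{definition}

We shall see in \S\ref{sec:main} that good generators exist. That proof is inductive, so for now we assume only that one good generator has been chosen in each nondyadic dimension below some bound. Monomials and polynomials will be in these generators.

\begin{proposition}\label{prop:I}
A homogeneous polynomial in good generators lies in $I^r$ if and only if each of its monomials $x$ has $\kappa(x)\geq r$.
\end{proposition}

\begin{proof}
The Whitney sum formula and the inequality $\lfloor i/2\rfloor+\lfloor j/2\rfloor\leq\lfloor(i+j)/2\rfloor$ show that $I^aI^b\subset I^{a+b}$. By (\ref{eqn:formal}) and Proposition~\ref{prop:weight}, $x_\mu^2\in I^{|\mu|}$. Hence $x\in I^{\kappa(x)}$ for every monomial $x$.

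It remains to show that a nonzero sum $\alpha$ of monomials with $\kappa<r$ is not in $I^r$. Choose a monomial $x_\lambda = x_\mu^2x_\pi$ of $\alpha$ with $\ell(\lambda)$ as small as possible, where $\pi$ has distinct parts, and let
\[
 \varphi = s_{\mu\cup\mu}\prod_{m\in\pi}s_m.
\]
Any class of degree $d$ has weight at most $\lfloor d/2\rfloor$. So $s_{\mu\cup\mu}$ has weight at most $|\mu|$ and, if $m = 2^i(2k+1)$, then $s_m = (s_{2k+1})^{2^i}$ has weight at most $\kappa(m)$. Thus $\varphi$ has weight at most $\kappa(x_\lambda)<r$.

If $m$ occurs $n$ times in a partition $\theta$, then $s_ms_\theta$ is $(n+1)s_{\theta\cup(m)}$ plus terms indexed by shorter partitions. All multiplicities in $\mu\cup\mu$ are even, so $\varphi$ is $s_\lambda$ plus terms indexed by partitions shorter than $\lambda$. Now (\ref{eqn:triangular}) gives $\varphi[\alpha] = 1$.
\end{proof}

\begin{proposition}\label{prop:K}
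A homogeneous polynomial in good generators lies in $K$ if and only if none of its monomials is exceptional.
\end{proposition}

\begin{proof}
Let $\Gamma$ be the divided power algebra over $\Z/2$, with basis $\gamma_j$ and products $\gamma_i\gamma_j = \binom{i+j}{i}\gamma_{i+j}$. Define $\Psi,D\colon\N_*\to\Gamma[u]$ by
\[
 \Psi(\alpha) = \sum_{i,j}w_1^jw_i[\alpha]\,\gamma_ju^i
 \qquad\text{and}\qquad
 D(\alpha) = \sum_{i,j}w_1^jw_is_5[\alpha]\,\gamma_ju^i.
\]
Since $w$ is multiplicative and $w_1$ and $s_5$ are additive, $\Psi$ is a ring map and
\[
 D(\alpha\beta) = D(\alpha)\Psi(\beta)+\Psi(\alpha)D(\beta).
\]
In particular, $K = \ker\Psi\cap\ker D$ is an ideal.

We need several values of these maps. Because $\gamma_j^2=0$ for $j>0$, we have $\Psi(x_m^2) = w_m[x_m]u^{2m}$. We also have $D(x_m^2) = 0$. So $x_m^2\in K$ for $m>2$, while $\Psi(x_2^2) = u^4$. The class $x_5$ is the only nonzero element of $\N_5$ and is represented by the orientable manifold $SU(3)/SO(3)$, whose Euler characteristic is $0$. Hence
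\[
 \Psi(x_5) = 0 \qquad\text{and}\qquad D(x_5) = 1.
\]
On the good generator $x_6$, the numbers $w_1^6$, $w_1^4w_2$, $w_1^3w_3$, and $w_6$ vanish. On any $6$-manifold we have the following Wu relations \cite[\S11]{MS}:
\begin{align*}
 w_1^2w_4 &= Sq^1(w_1w_4) = w_1w_5 & w_1s_5 &= Sq^1s_5 = s_6 \\
 0 &= v_4 = w_4+w_1w_3+w_2^2+w_1^4 & w_6 &= v_3^2 = w_1^2w_2^2.
\end{align*}
They show that $w_1w_5[x_6] = w_1^2w_4[x_6] = w_1^2w_2^2[x_6] = 0$, and that $w_1s_5[x_6]=1$. Hence
\[
 \Psi(x_6) = 0 \qquad\text{and}\qquad D(x_6) = u+\gamma_1.
\]
It follows that $x_5x_6\in K$. Every element in (\ref{eqn:nonexceptional}) is therefore in $K$, and so is every monomial that is not exceptional.

It remains to show that a homogeneous sum $\alpha = f_0+f_5x_5+f_6x_6$ that lies in $K$ is $0$, where $f_0$, $f_5$, and $f_6$ are sums of monomials of the form (\ref{eqn:f}). Since $s_{2^i} = w_1^{2^i}$, we have $\Psi(x_{2^i})\equiv\gamma_{2^i}$ modulo $u$. So, for $f$ as in (\ref{eqn:f}),
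\[
 \Psi(f) \equiv u^{4a}\gamma_n \pmod{u^{4a+1}}, \qquad\text{where } n = \sum_{i\in S}2^i.
\]
In a given dimension, $a$ determines $S$, so these elements are linearly independent. Now $0 = \Psi(\alpha) = \Psi(f_0)$ gives $f_0 = 0$. One of $f_5$ and $f_6$ is $0$ because of the parity of the dimension. The other is then $0$ because
\[
 0 = D(\alpha) = \Psi(f_5)+\Psi(f_6)(u+\gamma_1)
\]
and $u+\gamma_1$, whose square is $u^2$, is not a zero divisor.
\end{proof}

We now record which monomials have to be realized directly. For a monomial $x$, let
\[
 R(x) = \begin{cases}
  \{0,2,4,\dots,\kappa(x)\} & \text{if $x$ is exceptional} \\
  \{0,2,3,\dots,\kappa(x)\} & \text{otherwise.}
 \end{cases}
\]
The first set consists of the even integers from $0$ to $\kappa(x)$, and the second consists of all integers in that range except $1$. By the two propositions, a homogeneous polynomial in good generators is in $P^r$ exactly when $r\in R(x)$ for each of its monomials $x$.

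We call the monomials $x_m$, $x_m^2$, and $x_5x_6$ \emph{blocks}. To factor a monomial into blocks, we first pair off as many equal factors as possible. If both $x_5$ and $x_6$ are left over, we then group those two together.

\begin{lemma}\label{lem:blocks}
If $x = \beta_1\cdots\beta_n$ is the factorization of $x$ into blocks, then
\[
 R(x) = R(\beta_1)+\dots+R(\beta_n).
\]
\end{lemma}

\begin{proof}
By definition, $\kappa(x) = \sum\kappa(\beta_i)$. The exceptional blocks are $x_{2^i}$, with $R = \{0\}$, and $x_2^2$, $x_5$, and $x_6$, with $R = \{0,2\}$. Every other block has $R = \{0,2,3,\dots,c\}$ for some $c\geq3$. The monomial $x$ is exceptional exactly when all of its blocks are, and the claim is clear in that case. Otherwise, it follows because adding $\{0,2\}$ or $\{0,2,3,\dots,c'\}$ to a set $\{0,2,3,\dots,c\}$ with $c\geq3$ gives another set of the same form.
\end{proof}

\section{Some manifolds with involution}\label{sec:manifolds}

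Let $\xi$ be a real vector bundle of rank $\ell$, let $L$ be the tautological line bundle over $\PP(\xi)$, and let $z = w_1(L)$. The vertical tangent bundle of $\PP(\xi)$ is stably $L\otimes\xi$. Integration over the fiber takes a polynomial $g(z)$ to the coefficient of $z^{-1}$ in
\begin{equation}\label{eqn:pushforward}
 \frac{g(z)}{z^\ell+w_1(\xi)z^{\ell-1}+\dots+w_\ell(\xi)},
\end{equation}
expanded in descending powers of $z$.

\subsection{Stong's manifolds}
Over a product of projective spaces, let $\lambda_i$ be the tautological line bundle of the $i$th factor and let $y_i = w_1(\lambda_i)$. For $\ell\geq2$, following \cite{Stong}, write $\RP(n_1,\dots,n_\ell)$ for the total space of
\[
 \PP(\lambda_1\oplus\dots\oplus\lambda_\ell)\to\RP^{n_1}\times\dots\times\RP^{n_\ell}.
\]
It has dimension $m = \sum n_i+\ell-1$. We write $0^k$ for a string of $k$ zeros. If $\ell = 2r$, then changing the sign of $r$ of the summands defines an involution whose fixed set consists of two projective subbundles, each of codimension $r$. Thus
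\begin{equation}\label{eqn:balanced}
 [\RP(n_1,\dots,n_{2r})]\in J^r.
\end{equation}

\begin{lemma}[Stong \cite{Stong}]\label{lem:stong}
$s_m[\RP(n_1,\dots,n_\ell)] = \sum_i\binom{m-1}{n_i}$.
\end{lemma}

\begin{proof}
The base has dimension less than $m$, so $s_m = \sum_i(z+y_i)^m$. The coefficient of $y_1^{n_1}\cdots y_\ell^{n_\ell}$ in $(z+y_i)^m/\prod_k(z+y_k)$ is $\binom{m-1}{n_i}z^{-1}$. Now use (\ref{eqn:pushforward}).
\end{proof}

\begin{proposition}\label{prop:eleven}
There is a class in $J^3_{11}$ with $s_{11} = 0$ and $s_{(6,5)} = 1$.
\end{proposition}

\begin{proof}
Take $M = \RP(3,2,1,0,0,0)$. Its class is in $J^3$ by (\ref{eqn:balanced}), and $s_{11}[M] = 120+45+10+3 = 0$ by Lemma~\ref{lem:stong}. Let $p = y_1+y_2+y_3$. Since $y_i^4 = 0$, we have
\[
 s_5 = \sum_{i=1}^6(z+y_i)^5 = pz^4 \qquad\text{and}\qquad s_6 = \sum_{i=1}^6(z+y_i)^6 = p^2z^4.
\]
Integration over the fiber takes $z^8$ to $h_3(y_1,y_2,y_3)$, the sum of all monomials of degree $3$. So $s_5s_6[M]$ counts the monomials in $p^3 = \sum_{i,k}y_i^2y_k$ that divide $y_1^3y_2^2y_3$. These are $y_1^3$, $y_1^2y_2$, $y_1^2y_3$, $y_2^2y_1$, and $y_2^2y_3$, so $s_5s_6[M] = 1$. Finally, $s_{(6,5)} = s_5s_6+s_{11}$.
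\end{proof}

\subsection{Indecomposable classes}

\begin{proposition}\label{prop:indecomposable}
If $m$ is nondyadic and $2\leq r\leq\kappa(m)$, then $J^r_m$ contains an indecomposable class.
\end{proposition}

\begin{proof}
Suppose first that $m$ is even, and let $2^i$ be the largest power of $2$ dividing it. With $k = \kappa(m)-r$, the manifold $\RP(2^i,1,k,k,0^{2r-4})$ has dimension $m$, its class is in $J^r$, and
\[
 s_m = \binom{m-1}{2^i}+\binom{m-1}{1} = 0+1.
\]

Now suppose that $m$ is odd. Write $m+1 = 2^j(2q+1)$, where $j\geq1$ and $q\geq1$, so that $\kappa(m) = 2^jq+2^{j-1}-1$. If $r\leq2^jq$, let $k = 2^jq-r$. Then $\RP(2^j,0,k,k,0^{2r-4})$ has dimension $m$, its class is in $J^r$, and
\[
 s_m = \binom{m-1}{2^j}+1 = 1,
\]
because $m-1 = 2^{j+1}q+2^j-2$. This covers all $r$ when $j=1$.

It remains to treat $j\geq2$ and $3\leq r\leq\kappa(m)$. Let
\[
 d_1 = 2^jq-2, \qquad d_2 = 2^{j-1}, \qquad\text{and}\qquad d_3 = 1.
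\]
These are positive and add up to $\kappa(m) = (m-1)/2$, so we can write $r = r_1+r_2+r_3$ with $1\leq r_i\leq d_i$. Let $k_i = 2(d_i-r_i)+1$. Over $Z = \RP^{k_1}\times\RP^{k_2}\times\RP^{k_3}$, let $\xi_i = \lambda_i\oplus\R^{2r_i-1}$, and form the tower
\[
 M = \PP(\xi_2\oplus(L\otimes\xi_3)) \longrightarrow \PP(\xi_1)\longrightarrow Z,
\]
where $L$ is the tautological bundle over $\PP(\xi_1)$. Its dimension is $\sum k_i+2r-2 = m$.

Let $\Z/2$ act trivially on $Z$ and act on $\xi_i$ by changing the sign of $r_i$ of its $2r_i$ line summands. The fixed set of $\PP(\xi_1)$ has constant codimension $r_1$. Over each component of this fixed set the action on $L$ is by a sign, so both eigenbundles of $\xi_2\oplus(L\otimes\xi_3)$ have rank $r_2+r_3$. Hence the fixed set of $M$ has constant codimension~$r$.

Let $z_1$ and $z_2$ be the first Stiefel--Whitney classes of the tautological bundles of the first and second stages, and let $z_3 = z_1+z_2$. Then
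\[
 s_m = \sum_{i=1}^3\bigl((z_i+y_i)^m+z_i^m\bigr).
\]
Using (\ref{eqn:pushforward}) twice, $s_m[M]$ is the coefficient of $y_1^{k_1}y_2^{k_2}y_3^{k_3}z_1^{-1}z_2^{-1}$ in
\[
 \frac{\sum_{i}\bigl((z_i+y_i)^m+z_i^m\bigr)}{\prod_i z_i^{2r_i-1}(z_i+y_i)},
\]
where negative powers of $z_3$ are expanded in descending powers of $z_2$. The term $(z_i+y_i)^m$ contributes nothing, because $k_i$ is odd and $(z_i+y_i)^{m-1}$ involves only even powers of $y_i$. The coefficient of $y_i^{k_i}$ in $z_i^{1-2r_i}(z_i+y_i)^{-1}$ is $z_i^{-2d_i-1}$. So $s_m[M]$ is the coefficient of $z_1^{-1}z_2^{-1}$ in
\[
 \frac{z_1^m+z_2^m+z_3^m}{z_1^{2d_1+1}z_2^{2d_2+1}z_3^{2d_3+1}},
\]
which, taking the three terms in order, is
\[
 0+\binom{2d_1+2d_3}{2d_1}+\binom{2d_1+2d_2}{2d_1}.
\]
The first binomial coefficient is odd because $d_1$ is even and $d_3=1$. The second is even because $2^{j-1}$ occurs in the binary expansions of both $d_1$ and $d_2$. Hence $s_m[M]=1$.
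\end{proof}

\subsection{Fiber products}
To realize squares, we apply the swap map fiberwise.

\begin{lemma}\label{lem:fiber}
Suppose that $X = \RP(n_1,\dots,n_\ell)$ has dimension $m$ and $s_m[X]=1$. Let $b = n_1+\dots+n_a$ for some $a\leq\ell$. Then $J^{m-b}_{2m}$ contains a class with $s_{2m}=0$ and $s_{(m,m)}=1$.
\end{lemma}

\begin{proof}
Let $r = m-b$, which is positive, and consider the bundle
\[
 X' = \RP(2n_1,\dots,2n_a,n_{a+1},\dots,n_\ell)\longrightarrow B = \RP^{2n_1}\times\dots\times\RP^{2n_a},
\]
whose fiber has dimension $r$. Let $T$ be its vertical tangent bundle and let $\theta\in H^b(B)$ be the integral of $s_m(T)$ over the fiber. The restriction of $X'$ to $\RP^{n_1}\times\dots\times\RP^{n_a}$ is $X$, and $b<m$, so the coefficient of $y_1^{n_1}\cdots y_a^{n_a}$ in $\theta$ is $s_m[X] = 1$. Hence $\theta^2[B] = 1$.

Let $M = X'\times_BX'$, of dimension $2b+2r = 2m$. The swap map fixes the diagonal, which has codimension $r$. We have $TM = TB\oplus T_1\oplus T_2$, where $T_1$ and $T_2$ are the pullbacks of $T$ along the two projections to $X'$. A class of degree $2m$ pulled back along either projection is $0$, because $\dim X'<2m$. This applies to every term in the expansion of $s_{2m}(TM)$, and to every term in the expansion of $s_{(m,m)}(TM)$ except $s_m(T_1)s_m(T_2)$. Therefore $s_{2m}[M] = 0$ and $s_{(m,m)}[M] = \theta^2[B] = 1$.
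\end{proof}

\begin{proposition}\label{prop:squares}
Let $m$ be nondyadic and let $r\geq2$. Suppose either that $2\kappa(m)<r<m$, or that $r=3$ and $m\in\{5,6\}$. Then $J^r_{2m}$ contains a class with $s_{2m}=0$ and $s_{(m,m)}=1$.
\end{proposition}

\begin{proof}
Let $b = m-r$. In the first case, $0<b<2^i$, where $2^i$ is the largest power of $2$ dividing $m$. So $m$ is even, and $\binom{m-1}{b}$ and $\binom{m-1}{1}$ are odd. We apply Lemma~\ref{lem:fiber} with $a=1$ and
\[
 X = \begin{cases}
  \RP(b,0^r) & \text{if $r$ is even} \\
  \RP(b,1,0^{r-2}) & \text{if $r$ is odd.}
 \end{cases}
\]
In either case $X$ has dimension $m$, and Lemma~\ref{lem:stong} writes $s_m[X]$ as a sum of an odd number of odd terms.

For $(m,r) = (5,3)$, we take $X = \RP(2,0,0,0)$ and $a=1$, where $s_5[X] = 6+3 = 1$. For $(m,r) = (6,3)$, we take $X = \RP(2,1,0,0)$ and $a=2$, where $s_6[X] = 10+5+2 = 1$.
\end{proof}

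\section{The ideals $J^r$}\label{sec:main}

\begin{proposition}\label{prop:good}
There is a good generator $x_m$ for every nondyadic $m$.
\end{proposition}

\begin{proof}
Let $x_2 = [\RP^2]$, and suppose that $m>2$ and that good generators have been chosen in all smaller nondyadic dimensions. Let $c = \kappa(m)$. For $2\leq r\leq c$, Proposition~\ref{prop:indecomposable} and Corollary~\ref{cor:necessary} give an indecomposable $\alpha_r\in P^r$ of dimension~$m$.
\begin{itemize}
\item If $c=0$, take $x_m = [\RP^m]+x_2^{m/2}$.
\item If $m=5$, take $x_5 = \alpha_2$. If $m=6$, take $x_6 = \alpha_2+w_6[\alpha_2]x_2^3$, noting that $x_2^3\in I^2$.
\item If $c\geq3$ is odd, take $x_m = \alpha_c\in I^c\cap K$.
\item If $c\geq4$ is even, then $\alpha_c+\alpha_{c-1}$ is decomposable and lies in $I^{c-1}$. By Proposition~\ref{prop:I}, its monomials all have $\kappa\geq c-1$. Let $\epsilon$ be the sum of the exceptional ones and take $x_m = \alpha_c+\epsilon$. Since $\kappa$ is even on exceptional monomials, $\epsilon\in I^c$, hence $x_m\in I^c$. Since $x_m$ differs from $\alpha_{c-1}\in K$ by monomials that are not exceptional, $x_m\in K$ by Proposition~\ref{prop:K}.
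\end{itemize}
In the last two cases, $w_m[x_m] = 0$ because $x_m\in K$.
\end{proof}

We now come to the main result, which contains Theorem~A.

\begin{theorem}\label{thm:main}
For every $r\geq2$ we have $J^r = P^r$. For any choice of good generators, $J^r$ has a basis consisting of
\begin{itemize}
\item all monomials $x$ with $\kappa(x)\geq r$, if $r$ is even, and
\item all monomials $x$ with $\kappa(x)\geq r$ that are not exceptional, if $r$ is odd.
\end{itemize}
\end{theorem}

\begin{proof}
By Propositions~\ref{prop:I}, \ref{prop:K}, and~\ref{prop:good}, the monomials listed form a basis of $P^r$, and $J^r\subset P^r$ by Corollary~\ref{cor:necessary}. Say that a monomial $x$ is \emph{realized} if $x\in J^r$ for all $r\in R(x)$. We must show that every monomial is realized. By Lemma~\ref{lem:blocks} and (\ref{eqn:formal}), a monomial is realized if its blocks are.

Each dimension contains at most one decomposable block and at most one generator. Order the blocks by dimension, with the decomposable block first when there are two. Let $\beta$ be a block, assume that all earlier blocks are realized, and let $r\in R(\beta)$ with $r\geq2$.

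It suffices to find a class $\alpha\in J^r$, of the same dimension as $\beta$, in which $\beta$ has coefficient $1$ and which is decomposable if $\beta$ is. Indeed, every other monomial $x$ of $\alpha$ then factors into earlier blocks, and $r\in R(x)$ because $\alpha\in P^r$. So these monomials are in $J^r$, and therefore $\beta$ is.

If $\beta = x_m$, Proposition~\ref{prop:indecomposable} provides $\alpha$. By (\ref{eqn:triangular}), the coefficient of $x_mx_n$ in a decomposable class is its number $s_{(m,n)}$. If $\beta = x_5x_6$, then $r$ is $2$, $3$, or $4$. For $r=3$ we use Proposition~\ref{prop:eleven}. Otherwise $r\in R(x_5)+R(x_6)$, and $\beta\in J^r$ by~(\ref{eqn:formal}).

Finally, let $\beta = x_m^2$, so that $2\leq r\leq m$. If $r=m$ or $r\in R(x_m)+R(x_m)$, then $\beta\in J^r$ by (\ref{eqn:formal}). The set $R(x_m)+R(x_m)$ contains every integer from $2$ to $2\kappa(m)$, except that it omits $3$ when $m$ is $5$ or $6$. The values of $r$ that remain are exactly those covered by Proposition~\ref{prop:squares}.
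\end{proof}

\section{Consequences and examples}\label{sec:examples}

Together with $J^1=0$, the theorem tells us which codimensions can occur in a given class.

\begin{corollary}
Let $\alpha\in\N_m$ be nonzero, and let $c$ be the smallest weight of a monomial $w_{i_1}\cdots w_{i_\ell}$ that is nonzero on $\alpha$. If $\alpha\in K$, then $\alpha\in J^r$ exactly when $r\leq c$ and $r\neq1$. If $\alpha\notin K$, then $\alpha\in J^r$ exactly when $r\leq c$ and $r$ is even.
\qed
\end{corollary}

\begin{corollary}
For nondyadic $m$ and $r\geq1$, the group $J^r_m$ contains an indecomposable class if and only if $2\leq r\leq\kappa(m)$.
\qed
\end{corollary}

No monomial has $\kappa=1$, so $I^2 = I^1$, which recovers (\ref{eqn:J2}). Every monomial that is not exceptional has $\kappa\geq3$, so $J^3 = K$.

We can also read off the dimension of each $J^r_m$. The sums of $q^{\dim x}v^{\kappa(x)}$ over all monomials and over the exceptional monomials are, respectively,
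\[
 G = \prod_{m\text{ nondyadic}}\frac{1+q^mv^{\kappa(m)}}{1-q^{2m}v^m}
 \qquad\text{and}\qquad
 G' = \frac{1+(q^5+q^6)v^2}{(1-q^2)(1-q^4v^2)}.
\]
For $r\geq2$, the dimension of $J^r_m$ is the sum over $c\geq r$ of the coefficients of $q^mv^c$ in $G$ if $r$ is even, and in $G-G'$ if $r$ is odd.

\begin{example}
Here are the twelve monomials in $\N_{12}$, with the codimensions in which each can be realized.
\begin{align*}
 &x && R(x) \\
 &x_4x_8 && 0 \\
 &x_2^2x_8,\quad x_2x_4x_6 && 0,2 \\
 &x_2^3x_6,\quad x_2^4x_4 && 0,2,4 \\
 &x_2^6 && 0,2,4,6 \\
 &x_{12},\quad x_2x_{10},\quad x_4^3 && 0,2,3,4 \\
 &x_2x_5^2 && 0,2,3,4,5 \\
 &x_6^2,\quad x_2^2x_4^2 && 0,2,3,4,5,6
\end{align*}
The groups $J^2_{12},\dots,J^6_{12}$ therefore have dimensions $11$, $6$, $9$, $3$, and $3$. The last of these consists of the squares of the elements of $\N_6$, as it must by \cite{KS}.
\end{example}

\section{Complex projective varieties}\label{sec:complex}

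Haution \cite{Haution1,Haution2} has proved algebraic versions of the localization formula and the five halves theorem. Theorem~A has such a version as well. In this section, a variety is smooth, projective over $\mathbb{C}$, and of pure dimension, but need not be connected. We write $s_5$ for the fifth power sum of its Chern roots.

\begin{theorem}
Let $r\geq2$. A variety $X$ has the same dimension and mod~$2$ Chern numbers as a variety with an algebraic involution whose fixed locus has pure codimension $r$ if and only if
\begin{enumerate}
\item[(i)] $c_{i_1}\cdots c_{i_\ell}[X]$ is even whenever $\sum_k\lfloor i_k/2\rfloor<r$, and
\item[(ii)] if $r$ is odd, $c_1^jc_i[X]$ and $c_1^jc_is_5[X]$ are even for all $i,j\geq0$.
\end{enumerate}
\end{theorem}

\begin{proof}
By Milnor \cite{Milnor}, the manifold underlying a variety $X$ of complex dimension $m$ has unoriented cobordism class $h(X)^2$ for a unique $h(X)\in\N_m$. The Stiefel--Whitney numbers of $h(X)$ are the mod~2 Chern numbers of $X$, and $h$ respects disjoint unions and products. Let $J^r_{\mathbb C}\subset\N_*$ be the graded subgroup formed by the classes $h(X)$ for which $X$ has an involution as in the statement. We need to show that $J^r_{\mathbb C} = P^r$.

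The proof of Theorem~\ref{thm:main} used only (\ref{eqn:formal}), the results of \S\ref{sec:fixed}, and the classes constructed in \S\ref{sec:manifolds}, so we check these for $J^r_{\mathbb C}$. The equivariant class $w_{2i}$ of $X$ is the reduction of $c_i$, and the first Chern class of the complex sign representation reduces to $t^2$. So \S\ref{sec:fixed} applies with $w_i$ replaced by $w_{2i}$ and $t$ by $t^2$. The constructions of \S\ref{sec:manifolds}, made with complex projective spaces and complex bundles, give varieties with algebraic involutions, and the calculations of their numbers are unchanged modulo~$2$. The complex versions of the manifolds in Proposition~\ref{prop:indecomposable}, together with the $\mathbb{C}P^{2^i}$, give generators of $\N_*$, so $J^0_{\mathbb C} = \N_*$. Products and swap maps give the rest of (\ref{eqn:formal}).
\end{proof}

\begin{thebibliography}{99}

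\bibitem{Boardman}
J.~M. Boardman, \emph{On manifolds with involution}, Bull. Amer. Math. Soc. \textbf{73} (1967), 136--138.

\bibitem{Cap4}
F.~L. Capobianco, \emph{Manifolds with involution whose fixed set has codimension four}, Proc. Amer. Math. Soc. \textbf{61} (1976), 157--162.

\bibitem{Cap3}
F.~L. Capobianco, \emph{Cobordism classes represented by fiberings with fiber $\mathbf{R}P(2k+1)$}, Michigan Math. J. \textbf{24} (1977), 185--192.

\bibitem{CF}
P.~E. Conner and E.~E. Floyd, \emph{Differentiable periodic maps}, Ergeb. Math. Grenzgeb., vol.~33, Springer, Berlin, 1964.

\bibitem{Haution1}
O.~Haution, \emph{Involutions and Chern numbers of varieties}, arXiv:1903.07304.

\bibitem{Haution2}
O.~Haution, \emph{On the algebraic cobordism ring of involutions}, arXiv:2008.11534.

\bibitem{Iwata}
K.~Iwata, \emph{Involutions with fixed point set of constant codimension}, Proc. Amer. Math. Soc. \textbf{83} (1981), 829--832.

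\bibitem{KS}
C.~Kosniowski and R.~E. Stong, \emph{Involutions and characteristic numbers}, Topology \textbf{17} (1978), 309--330.

\bibitem{Milnor}
J.~Milnor, \emph{On the Stiefel--Whitney numbers of complex manifolds and of spin manifolds}, Topology \textbf{3} (1965), 223--230.

\bibitem{MS}
J.~Milnor and J.~Stasheff, \emph{Characteristic classes}, Ann. of Math. Stud., vol.~76, Princeton University Press, Princeton, 1974.

\bibitem{Pergher}
P.~L.~Q. Pergher, \emph{$(Z_2)^k$-actions with fixed point set of constant codimension}, Topology Appl. \textbf{46} (1992), 55--64.

\bibitem{PS}
P.~L.~Q. Pergher and R.~E. Stong, \emph{Involutions fixing $\{\mathrm{point}\}\cup F^n$}, Transform. Groups \textbf{6} (2001), 79--86.

\bibitem{Shaker}
R.~J. Shaker, \emph{Constant codimension fixed sets of commuting involutions}, Proc. Amer. Math. Soc. \textbf{121} (1994), 275--281.

\bibitem{Stong}
R.~E. Stong, \emph{On fibering of cobordism classes}, Trans. Amer. Math. Soc. \textbf{178} (1973), 431--447.

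\bibitem{Thom}
R.~Thom, \emph{Quelques propri\'et\'es globales des vari\'et\'es diff\'erentiables}, Comment. Math. Helv. \textbf{28} (1954), 17--86.

\bibitem{Wada}
T.~Wada, \emph{Manifolds with involution whose fixed point set has codimension six}, Bull. Yamagata Univ. Natur. Sci. \textbf{10} (1981), 193--205.

\bibitem{WWM}
Y.~Wang, Z.~Wu, and K.~Ma, \emph{$(Z_2)^k$-actions with fixed point set of constant codimension $2^k+1$}, Proc. Amer. Math. Soc. \textbf{128} (2000), 1515--1521.

\end{thebibliography}

\end{document}
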